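\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Pseudomoments and the Lindel\"of hypothesis]
{Pseudomoments of the Riemann zeta-function and the Lindel\"of hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $2k$-th pseudomoment of the zeta-function, formed from the partial sum
of length $X$, is approximated by a polynomial in $\log X$. We show that the
error is governed by the true $2k$-th moment. In particular, it is
$O(X^{-1/2+\eps})$ for every $k$ if and only if the Lindel\"of hypothesis
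holds. Using the recent zero-free half-plane $\Re s>7/8$, we also show that
the error is $O(X^{-1/8+\eps})$ for every $k$, and that for $k\ge9$ its
mean-square exponent is exactly that of the relative error in the Piltz
divisor problem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Moments and the Lindel\"of hypothesis}

For a positive integer $k$ let
\[
I_k(T)=\int_0^T|\zeta(\tfrac12+it)|^{2k}\,dt .
\]
Keating and Snaith \cite{KS} predicted the leading term of $I_k(T)$ from
random matrix theory. Conrey, Farmer, Keating, Rubinstein and Snaith
\cite{CFKRS} conjectured that $I_k(T)/T$ equals a polynomial of degree $k^2$
in $\log T$, up to an error $O(T^{-1/2+\eps})$.

For $k\ge3$ even the power of $T$ in $I_k(T)$ is unknown. Hardy and
Littlewood \cite{HL} showed that the bounds $I_k(T)\ll T^{1+\eps}$, for all
$k$, are together equivalent to the Lindel\"of hypothesis
$\zeta(\frac12+it)\ll t^\eps$. Heath-Brown \cite{HB} proved that
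\begin{equation}\label{e:HB}
I_6(T)\ll T^{2+\eps},
\end{equation}
and de Faveri and Pandey \cite{FP} have recently lowered this exponent
slightly. The same bound for $I_7(T)$ would give
$\zeta(\frac12+it)\ll t^{1/7+\eps}$, which is stronger than Bourgain's
exponent $13/84$ \cite{Bo}.

\subsection{Moments and the divisor problem}

A classical measure of the size of the $2k$-th moment is the number
\begin{equation}\label{e:deltak}
\delta_k=\sup\Big\{\delta:\ \int_1^\infty|\zeta(1-\delta+it)|^{2k}\,
\frac{dt}{t^2}<\infty\Big\}.
\end{equation}
By \cite[Theorem 12.5]{Ti}, $1-\delta_k$ is the mean-square exponent
$\beta_k$ of the error term for $\sum_{n\le X}d_k(n)$. One has
$\delta_k\le\frac12+\frac1{2k}$, with equality on the Lindel\"of hypothesis.
Moreover $\delta_k\ge\frac12$ if and only if $I_k(T)\ll T^{2+\eps}$.

\subsection{Pseudomoments and pseudomagic squares}

Conrey and Gamburd \cite{CG} introduced the pseudomoments
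\[
\Psi_k(X)=\lim_{T\to\infty}\frac1T\int_0^T
\Big|\sum_{n\le X}\frac1{n^{1/2+it}}\Big|^{2k}dt
=\sum_{\substack{l_i,\,n_j\le X\\ l_1\cdots l_k=n_1\cdots n_k}}
\frac1{l_1\cdots l_k}
\]
and proved that
\begin{equation}\label{e:CG}
\Psi_k(X)=a_k\gamma_k(\log X)^{k^2}+O\big((\log X)^{k^2-1}\big).
\end{equation}
Here $a_k$ is the arithmetic factor of the Keating--Snaith conjecture, and
$\gamma_k$ is the volume of the polytope of $k\times k$ substochastic
matrices. The random matrix analogue of $\Psi_k$ counts pseudomagic squares,
and it is a polynomial with no error term.

The order of magnitude for non-integral $k$ was determined in
\cite{BHS,BBSSZ,Ge}, and large $k$ was studied in \cite{BH}. For integral $k$,
the Tauberian theorem of de la Bret\`eche \cite{Br} (applied to a closely
related sum in \cite{HNR}) refines \eqref{e:CG} to
\begin{equation}\label{e:E}
\Psi_k(X)=P_k(\log X)+E_k(X),
\end{equation}
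where $P_k$ is a polynomial and $E_k(X)$ is bounded by an unspecified
negative power of $X$ depending on $k$. This also follows from
\eqref{e:point} below.

\subsection{Pseudomoments and true moments}

Since the limit $T\to\infty$ removes all off-diagonal terms, one might expect
pseudomoments to be free of the difficulty of the moment problem. We show that
this difficulty is still present in $E_k$. The analogue for pseudomoments of
the conjecture in \cite{CFKRS} turns out to be the Lindel\"of hypothesis
itself.

\begin{theorem}\label{t:LH}
Let $0<\delta\le\frac12$. The following are equivalent.
\begin{enumerate}
\item[(i)] $E_k(X)\ll_{k,\eps}X^{-\delta+\eps}$ for all $k\ge1$ and $\eps>0$.
\item[(ii)] $\zeta(1-\delta+it)\ll_\eps t^\eps$ for $t\ge1$ and all $\eps>0$.
\end{enumerate}
In particular, the Lindel\"of hypothesis holds if and only if
\[
\Psi_k(X)=P_k(\log X)+O_{k,\eps}(X^{-1/2+\eps})\qquad\text{for all }k.
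\]
\end{theorem}

There is also a correspondence for each separate $k$. Define the mean-square
exponent
\[
\theta_k=\sup\Big\{\delta:\ \int_1^\infty|E_k(X)|^2X^{2\delta-1}\,dX<\infty\Big\}.
\]

\begin{theorem}\label{t:ms}
For every $k\ge2$,
\[
\min(\theta_k,\tfrac12)=\min(\delta_k,\tfrac12).
\]
Thus $\theta_k\ge\frac12$ if and only if $I_k(T)\ll T^{2+\eps}$. By
\eqref{e:HB}, this holds for $k\le6$.
\end{theorem}

These two theorems use only classical facts about $\zeta$. Our last result
also uses the following theorem from the recent preprint \cite{OAI}:
\begin{equation}\label{e:QRH}
\zeta(s)\ne0\qquad\text{for }\Re s>\tfrac78 .
\end{equation}

\begin{theorem}\label{t:exact}
For every $k$ we have $E_k(X)\ll_{k,\eps}X^{-1/8+\eps}$. For every $k\ge9$
we have
\[
\theta_k=\delta_k=1-\beta_k .
\]
\end{theorem}

So $\theta_k\le\frac12+\frac1{2k}$ for $k\ge9$, with equality on the
Lindel\"of hypothesis, and statement (i) is false for every $\delta>\frac12$.
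We do not obtain any new bound for $I_k(T)$. What we prove is that the two
problems are equivalent.

In Section \ref{s:graphs} we split a contour integral for $\Psi_k$ into terms
indexed by bipartite graphs and extract the polynomial $P_k$. Iterated residues
of this kind are familiar from height zeta-functions \cite{BT,Br}. In Section
\ref{s:proof} we show that the dominant part of $E_k$ comes from terms in
which just one variable has crossed the imaginary axis. The Mellin transform
of this part is an average of products of $k$ shifted zeta-functions, and the
main difficulty is to exclude cancellation in the average. For this we adapt
the idea of Wiman and Valiron (see \cite{Ha}) that an analytic function
resembles an exponential near a suitably chosen maximum. Theorem
\ref{t:exact} is proved in Section \ref{s:gen}.

\section{Bipartite graphs and the main term}\label{s:graphs}

Since $E_1(X)\ll1/X$, we assume that $k\ge2$. We write $\br\tau=1+|\tau|$. The
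letter $\eps$ denotes an arbitrarily small positive number, which may change
from line to line. Implied constants may depend on $k$, $\eps$ and the
abscissae of fixed lines of integration.

\subsection{The growth of zeta}

The function $R(z)=\zeta(1+z)-1/z$ is entire. For real $x$ let $\omega(x)$ and
$m(x)$ be the least numbers such that
\[
R(-x+it)\ll\br t^{\omega(x)+\eps},\qquad
\int_{-T}^T|R(-x+it)|^{2k}dt\ll T^{m(x)+\eps}\quad(T\ge1).
\]
Both functions are convex, and $\omega(x)=0$, $m(x)=1$ for $x\le0$
\cite[\S\S5.1, 7.8]{Ti}. Hence both are continuous and nondecreasing. The
functional equation gives $m(x)\ge1+2k(x-\frac12)$. Subharmonicity of
$|R|^{2k}$ gives $\omega(x)\le m(x)/2k$. It follows that $\delta_k$ is the
unique solution of $m(x)=2$, and that
\begin{equation}\label{e:omega}
\omega(\delta_k)\le1/k .
\end{equation}
By \cite[Theorem 5.14]{Ti} we also have
\begin{equation}\label{e:weyl}
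\omega(x)=o(x)\qquad(x\to0^+).
\end{equation}

\subsection{The Dirichlet series}

Consider the complete bipartite graph with $k$ rows and $k$ columns. Attach a
variable $s_a$, with imaginary part $\tau_a$, to each vertex $a$. We write
$u_i$ for the variable of row $i$ and $v_j$ for that of column $j$. For the
edge $e=ij$ put $s_e=u_i+v_j$. As in \cite{CG}, when all $\Re s_a>0$,
\[
F=\sum_{l_1\cdots l_k=n_1\cdots n_k}\ \prod_il_i^{-1/2-u_i}\prod_jn_j^{-1/2-v_j}
=G\prod_e\zeta(1+s_e).
\]
Here $G=\prod_pG_p$. With $x_i=p^{-1/2-u_i}$ and $y_j=p^{-1/2-v_j}$, and with
$h_n$, $e_n$ the complete and elementary symmetric polynomials,
\[
G_p=\prod_{i,j}(1-x_iy_j)\sum_{n\ge0}h_n(x)h_n(y)
=1-e_2(x)e_2(y)+O\big(\max|x_iy_j|^3\big),
\]
provided that $\max|x_iy_j|$ is bounded away from $1$. Therefore
\begin{equation}\label{e:G}
G=G^*\prod_{i<i',\ j<j'}\zeta(2+u_i+u_{i'}+v_j+v_{j'})^{-1},
\end{equation}
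where $G^*$ is holomorphic and bounded when all $\Re s_e\ge-\frac23+\eps$. In
particular $G$ is holomorphic and bounded in each of two regions:
\begin{itemize}
\item[(G1)] all $\Re s_e\ge-\frac12+\eps$;
\item[(G2)] one variable has real part at least $-\frac9{16}$, and the others
have real part at least $-\frac1{100}$.
\end{itemize}
Put $\delta^*=\frac12$. Propositions \ref{p:tame} and \ref{p:one} will use only
the following property of $\delta^*\le\frac9{16}$:
\begin{equation}\label{e:star}
G\text{ is holomorphic and }\ll\prod_a\br{\tau_a}^\eps
\quad\text{when all }\Re s_e\ge-\delta^*+\eps .
\end{equation}
Everything is symmetric under interchange of rows and columns.

\subsection{The decomposition}

Fix a smooth $w\ge0$ supported in $(0,1)$ with integral $1$, and put
$W(z)=\int w(x)e^{xz}dx$. For $0<\eta\le1$ and $\Re s$ bounded,
\begin{equation}\label{e:W}
W(\eta s)\ll_g(\eta\br{\Im s})^{-g}\quad(g\ge0),\qquad
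W(\eta s)-1\ll(\eta\br{\Im s})^{g}\quad(0\le g\le1).
\end{equation}
Integrating over vertical lines to the right of $0$, define
\[
\Psi(L;\eta)=\int F\,\prod_a\frac{e^{Ls_a}W(\eta s_a)\,ds_a}{2\pi i\,s_a}.
\]
By Perron's formula, $\Psi_k(e^L)\le\Psi(L;\eta)\le\Psi_k(e^{L+\eta})$. The
divisor bound gives $\Psi_k(n)-\Psi_k(n-1)\ll n^{-1+\eps}$. Hence
\begin{equation}\label{e:smooth}
\Psi(L;\eta)=\Psi_k(e^L)+O(e^{-(1-\eps)L})\qquad(L\ge0,\ \eta\le e^{-L}).
\end{equation}

Substitute $\zeta(1+s_e)=1/s_e+R(s_e)$ and expand the product. Each term
corresponds to the graph $\Gamma$ of edges at which $1/s_e$ was chosen. Let
$N$ be the set of vertices that are not isolated in $\Gamma$. If $a\notin N$,
the only singularity in $s_a$ near the imaginary axis is the simple pole at
$0$. We move each such variable across this pole and obtain
\begin{equation}\label{e:dec}
\Psi(L;\eta)=\sum_\Gamma\sum_AJ_{\Gamma,A}(L;\eta),
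\end{equation}
where $A$ runs over the sets of isolated vertices of $\Gamma$, and
\[
J_{\Gamma,A}(L;\eta)=\int G\prod_{e\in\Gamma}\frac1{s_e}\prod_{e\notin\Gamma}R(s_e)
\prod_{a\in A\cup N}\frac{e^{Ls_a}W(\eta s_a)\,ds_a}{2\pi i\,s_a}.
\]
In this integral $\Re s_a<0$ for $a\in A$, $\Re s_a>0$ for $a\in N$, and
$s_a=0$ for all other $a$. We call the vertices of $A$ \emph{active}.

The lines may be moved as long as these signs are kept and we stay in the
region \eqref{e:star}. \emph{Any line whose position is not specified is taken
within $c$ of the imaginary axis}, where $c>0$ is small in terms of $\eps$ and
the other fixed parameters.

\begin{lemma}\label{l:forest}
For $0\le g<1$,
\begin{equation}\label{e:conv}
\int_\R\br{\tau'}^{g-1}\br{\tau+\tau'}^{-1}d\tau'\ll\br\tau^{g-1+\eps}.
\end{equation}
Suppose that a graph has no isolated vertices, and that numbers $g_a\ge0$
satisfy $g_a+g_b<1$ for each edge $ab$. Then
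\[
\int\prod_a\br{\tau_a}^{g_a-1}\prod_{ab}\br{\tau_a+\tau_b}^{-1}\prod_ad\tau_a<\infty .
\]
\end{lemma}

\begin{proof}
For \eqref{e:conv}, split the range at $|\tau'|=|\tau|/2$ and $|\tau'|=2|\tau|$.
For the second claim, keep only a minimal set of edges covering all vertices.
This is a disjoint union of stars. In a star with centre $a$, integrate over
the leaves using \eqref{e:conv}. If $b$ is any leaf, the result is
$\ll\br{\tau_a}^{g_a+g_b-2+\eps}$, which is integrable.
\end{proof}

\subsection{Terms with no active vertex}

\begin{proposition}\label{p:tame}
For each $\Gamma$ there is a polynomial $Q_\Gamma$ with the following property.
If $0<\delta<\delta^*$ and $(k-1)\omega(\delta)<1$, then
\[
J_{\Gamma,\emptyset}(L;\eta)=Q_\Gamma(L)+O(e^{-(\delta-\eps)L})
\qquad(L\ge0,\ \eta\le e^{-L}).
\]
\end{proposition}

\begin{proof}
We take residues repeatedly. Each integral that arises has the following form.
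Some vertices of $N$ have their variable set to $0$. The others are
partitioned into blocks, each connected in $\Gamma$. A block $B$ has one
variable $z_B$, with $u_i=z_B$ on its rows and $v_j=-z_B$ on its columns. The
numbers $\Re z_B$ are distinct, nonzero and at most $c$ in size. The integrand
is a linear combination of terms
\[
L^r\exp\Big(L\sum_Bd_Bz_B\Big)\,H/D .
\]
Here $d_B$ is the number of rows of $B$ minus the number of its columns, and
$H$ is a partial derivative of $G\prod_{e\notin\Gamma}R(s_e)\prod_aW(\eta s_a)$.
The denominator $D$ is a product of positive powers of \emph{all} the forms
$s_a$ ($a\in N$) and $s_e$ ($e\in\Gamma$) that have not become identically zero.

The original integral has this form, with singleton blocks. If some block
$B^*$ has $d_{B^*}\ne0$, move $z_{B^*}$ to the line
$\Re z_{B^*}=-\delta\operatorname{sgn}d_{B^*}$. The poles crossed are among
$z_{B^*}=0$ and $z_{B^*}=z_B$, with $B$ adjacent to $B^*$ in $\Gamma$. By
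Leibniz's rule each residue has the stated form, with fewer blocks, and we
repeat the procedure on it. We are left with integrals of two types.

\emph{Type 1: all $d_B=0$.} The integral is a polynomial in $L$. Every block
has at least two vertices, so $1/D\ll\prod_B\br{\Im z_B}^{-2}$. Each
derivative of $W(\eta s)$ in $s$ is $O(\eta)$. By the second bound in
\eqref{e:W}, the coefficients of the polynomial are therefore within
$O(\eta^{3/4})$ of their values at $\eta=0$. We let $Q_\Gamma$ be the sum of
these limiting polynomials.

\emph{Type 2: one variable $z_{B^*}$ has been moved}, say to the left. The
exponential factor is $\ll e^{-(\delta-\eps)L}$. It suffices to show that the
integral of $|H/D|$ is bounded uniformly in $\eta$.

By Cauchy's estimates, derivatives satisfy the same bounds as the functions
themselves, up to $\eps$. Apart from $\eps$-th powers, growth comes only from
edges $ab\notin\Gamma$ that join a row in $B^*$ to a column outside $B^*$.
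Each contributes at most $(\br{\tau_a}\br{\tau_b})^{\omega(\delta)}$. We say
that such an edge charges $\omega(\delta)$ to each of its ends. A vertex of $N$
meets at most $k-1$ edges outside $\Gamma$, so its total charge is at most
$g=(k-1)\omega(\delta)<1$.

A block $B$ that is not a singleton contains both a row and a column, so one
of its vertices is uncharged. Together with the factors $1/s_a$, $a\in B$, its
charges give at most $\br{\Im z_B}^{g(|B|-1)-|B|+\eps}$. This is integrable.

Now consider the subgraph of $\Gamma$ induced on the singleton blocks. An edge
of this subgraph has at most one charged end. Indeed, if its row is charged,
then $B^*$ is that row, and its column could only be charged by this same
edge, which belongs to $\Gamma$. So Lemma \ref{l:forest} deals with the
non-isolated vertices of the subgraph. Each remaining singleton has a
$\Gamma$-neighbour that has been set to $0$ or lies in a larger block. Its
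integral is $O(1)$ by \eqref{e:conv}, uniformly in the other variables.

This proves the estimate. The polynomial does not depend on $\delta$ or $c$,
since any two choices differ by $o(1)$ as $L\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{t:LH} and \ref{t:ms}}\label{s:proof}

\subsection{A pointwise bound}

Put $P_k=\sum_\Gamma Q_\Gamma$. Let $0<\delta<\frac12$ and
$(k-1)\omega(\delta)<1$. If $A\ne\emptyset$, move one active variable to real
part $-\delta$. The $k$ edges $ab$ at that vertex contribute at most
$(\br{\tau_a}\br{\tau_b})^{\omega(\delta)+\eps}$ each. By \eqref{e:W},
\[
J_{\Gamma,A}(L;\eta)\ll\eta^{-2k\omega(\delta)-\eps}e^{-(\delta-\eps)L}.
\]
Take $\eta=e^{-L}$ and use \eqref{e:smooth}, \eqref{e:dec} and Proposition
\ref{p:tame}. This gives
\begin{equation}\label{e:point}
\Psi_k(X)-P_k(\log X)\ll X^{-\delta+2k\omega(\delta)+\eps}.
\end{equation}
By \eqref{e:weyl} the exponent is negative for small $\delta$, so $P_k$ is the
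polynomial in \eqref{e:E}. The bound \eqref{e:point} also shows that (ii)
implies (i) in Theorem \ref{t:LH}.

\subsection{Terms with one active vertex}

Suppose that $A$ consists of one vertex, say the first row. Use
$s=u_1+\sum_{b\in N}s_b$ as a variable in place of $u_1$. Then
\[
J_{\Gamma,A}(L;\eta)=\frac1{2\pi i}\int\cM_{\Gamma,A}(s;\eta)e^{Ls}\,ds
\]
along a line with $\Re s<0$. Here $\cM_{\Gamma,A}(s;\eta)$ is obtained by
inserting the factors $W(\eta s_a)$ into
\begin{equation}\label{e:M}
\cM_{\Gamma,A}(s)=\int G\,\frac{\prod_jR(u_1+v_j)}{u_1}
\prod_{e\in\Gamma}\frac1{s_e}\prod_{\substack{e=ij\notin\Gamma\\ i\ge2}}R(s_e)
\prod_{b\in N}\frac{ds_b}{2\pi i\,s_b}.
\end{equation}
Let $\cM$ be the sum of the $\cM_{\Gamma,A}$ over all pairs with $|A|=1$.

\begin{proposition}\label{p:one}
There is a function $M$ on $\R$ such that
\begin{equation}\label{e:ML2}
\int_\R|M(L)|^2e^{2xL}dL<\infty\qquad(0<x<\min(\delta_k,\delta^*))
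\end{equation}
and
\[
\Big\|M-\sum_\Gamma\sum_{|A|=1}J_{\Gamma,A}(\,\cdot\,;\eta)\Big\|_{L^2(0,\infty)}
\ll\eta^{1/4}.
\]
For $\Re s$ negative and small, $\cM(s)=\int_\R M(L)e^{-Ls}dL$.
\end{proposition}

\begin{proof}
First take $\Re s$ negative and small. By \eqref{e:W},
$\prod W(\eta s_a)-1\ll\eta^{1/4}\prod\br{\tau_a}^{1/4}$. Take the $L^2$ norm
in $\Im u_1$ inside the integral over the other variables, by Minkowski's
inequality. Lemma \ref{l:forest} with $g_a=\frac14+\eps$ shows that
$\cM_{\Gamma,A}(s;\eta)-\cM_{\Gamma,A}(s)$ has $L^2$ norm $O(\eta^{1/4})$ on
the line. Define $M$ as the inverse transform of $\cM$. The approximation then
follows from Plancherel's theorem.

Now take $\Re s=-x$, with $x$ as in \eqref{e:ML2}, and write $\tau=\Im u_1$.
H\"older's inequality and $m(x)<2$ give
\[
\int_\R\prod_j|R(u_1+v_j)|^2\frac{d\tau}{\br\tau^2}
\le\prod_j\Big(\int_\R|R(u_1+v_j)|^{2k}\frac{d\tau}{\br\tau^2}\Big)^{1/k}
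\ll\prod_j\br{\Im v_j}^{2/k}.
\]
By (G2), Minkowski's inequality and Lemma \ref{l:forest}, the $L^2$ norm of
$\cM_{\Gamma,A}(s;\eta)$ on this line is bounded uniformly in $\eta$.
Plancherel's theorem and Fatou's lemma give \eqref{e:ML2}, and the formula for
$\cM$ follows by inversion.
\end{proof}

\subsection{Terms with several active vertices}

\begin{proposition}\label{p:many}
Let $|A|\ge2$, $\Lambda\ge1$ and $\eta=e^{-4\Lambda}$. The bound
\begin{equation}\label{e:many}
\|J_{\Gamma,A}(\,\cdot\,;\eta)\|_{L^2(\Lambda-1,\Lambda)}\ll e^{-\delta\Lambda}
\end{equation}
holds for every $\delta<\frac12$ if $\delta_k\ge\frac12$, and for some
$\delta>\delta_k$ if $\delta_k<\frac12$.
\end{proposition}

\begin{proof}
We may suppose that the first row is active. Put $u_1=-x+i\tau$, and move a
second active variable to real part $-y$. Let $x_j=-\Re(u_1+v_j)$. We claim
that if all $\Re s_e>-\frac12$ and $\sum_jm(x_j)<2k$, then
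\begin{equation}\label{e:claim}
\|J_{\Gamma,A}\|_{L^2(\Lambda-1,\Lambda)}
\ll\exp\big(-(x+y-8k\omega(y)-\eps)\Lambda\big).
\end{equation}

Bound pointwise all edge factors that do not involve $u_1$. By \eqref{e:W}, at
a total cost $\eta^{-2k\omega(y)-\eps}$, each variable other than $u_1$ is then
integrated against a finite measure
$d\nu=\br{\tau'}^{-1-\eps'}d\tau'$, with $\eps'>0$. Put
\[
B_j(\tau)=\int|R(-x_j+i(\tau+\tau'))|^2d\nu(\tau'),
\]
with $\nu$ replaced by the point mass at $0$ if $v_j$ has been set to $0$.
Apply Plancherel's theorem in $\tau$, and the inequalities of Minkowski and
Cauchy in the other variables. The claim reduces to
\begin{equation}\label{e:B}
\int_\R\br\tau^{-2}\prod_jB_j(\tau)\,d\tau<\infty .
\end{equation}
For $|\tau|\le T$, the range $|\tau'|>T$ contributes $O(1)$ to $B_j(\tau)$.
This follows from the second moment of $\zeta$, since $x_j<\frac12$.
Minkowski's inequality on the range $|\tau'|\le T$ now gives
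\[
\int_{-T}^TB_j(\tau)^kd\tau\ll T^{m(x_j)+\eps}.
\]
H\"older's inequality on dyadic intervals yields \eqref{e:B}, and hence
\eqref{e:claim}.

If $\delta_k\ge\frac12$, take $x$ just below $\frac12$ and $y$ small.

Suppose that $\delta_k<\frac12$. For small $h>0$, convexity gives
$m(\delta_k-h)\le2-h$ and $m(\delta_k+h)\le2+Ch$, with $C$ a constant. Fix
$r>0$ with $Cr<(k-1)(1-r)$. Take $x=\delta_k-(1-r)y$, so that
$x+y=\delta_k+ry$. For small $y$ we have $x+y<\frac12$ and
\[
(k-1)m(x)+m(x+y)<2k .
\]
Up to $O(c)$, at most one $x_j$ equals $x+y$ and the others equal $x$. So
\eqref{e:claim} applies. By \eqref{e:weyl}, $ry>8k\omega(y)$ when $y$ is small.
\end{proof}

Use \eqref{e:dec} with $\eta=e^{-4\Lambda}$ on each interval
$(\Lambda-1,\Lambda)$, $\Lambda=1,2,\dots$. By \eqref{e:omega}, the condition
$(k-1)\omega(\delta)<1$ holds up to and slightly beyond $\delta_k$. Hence
\eqref{e:smooth} and Propositions \ref{p:tame}, \ref{p:one} and \ref{p:many} give
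\begin{equation}\label{e:EM}
\int_0^\infty|E_k(e^L)-M(L)|^2e^{2\delta L}dL<\infty
\end{equation}
for every $\delta<\frac12$ if $\delta_k\ge\frac12$, and for some
$\delta>\delta_k$ if $\delta_k<\frac12$.

\subsection{The lower bound}

\begin{proposition}\label{p:lower}
If $k\ge3$ and $\delta_k<\frac9{16}$, then
$\int_0^\infty|M(L)|^2e^{2\delta L}dL$ diverges for every $\delta>\delta_k$.
\end{proposition}

\begin{proof}
Suppose that the integral converges for some $\delta>\delta_k$. After
decreasing $\delta$, we may assume by \eqref{e:omega} that $\delta<\frac9{16}$
and $\omega(\delta)<1.01/k$. We shall find $x>\delta_k$ with $m(x)\le2$, which
is impossible.

\emph{Step 1: preparation.} When $\Re(u_1+v_j)\ge-\delta$ for all $j$, and
$u_1$ is bounded away from $0$, we have
\begin{equation}\label{e:crude}
\frac{\prod_jR(u_1+v_j)}{u_1}\ll\br{\Im s}^{0.01}
\prod_{b\in N}\br{\tau_b}^{0.01}\prod_j\br{\Im v_j}^{0.34}.
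\end{equation}
By (G2) and Lemma \ref{l:forest}, formula \eqref{e:M} defines a holomorphic
function in $-\delta<\Re s<0$. By analytic continuation, $\cM$ is the Laplace
transform of $M$ throughout this strip. Plancherel's theorem shows that
$|\cM|^2$ is integrable over every closed substrip.

In the same strip, the Euler factors of $G(z,0,\dots,0)$ are
$1+O(p^{-21/16})$. Each is a holomorphic function of $p^{-1-z}$ in the unit
disc, and is positive at $z=0$. So their zeros in the strip lie on finitely
many vertical lines. Choose $\delta_k<x<x'<\delta$ so that
$-x'\le\Re z\le-x$ contains none of these lines. Since each factor is periodic
in $\Im z$,
\begin{equation}\label{e:Glow}
|G(z,0,\dots,0)|\gg1\qquad(-x'\le\Re z\le-x).
\end{equation}
Let $K_n$ be the maximum of $|\cM(z)|^2$ for $-x'\le\Re z\le-x$ and
$n\le\Im z\le n+1$. By subharmonicity, $\sum_nK_n<\infty$.

\emph{Step 2: a point near which $R$ is almost an exponential.} Let $T$ be
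large and $\cL=\log T$. Let $t\in[T,2T]$ satisfy $|R(-x+it)|^{2k}\ge T$. All
estimates below are uniform in $t$. Put
\[
f(z)=\frac{R(z)\exp(\cL^2(z-it)^2/T^2)}{(z+2-it)^{1/2k}},\qquad
\phi(y)=\log\max_{\Re z=-y}|f(z)|
\]
for $|y|\le1$. By the three lines theorem $\phi$ is convex. We have
$\phi(-1)\le O(1)$, $\phi(1)\le O(\cL)$ and $\phi(x)\ge\cL/2k-O(1)$. So the
slopes of $\phi$ on $[x,x']$ lie between $\cL/4k$ and $O(\cL)$.

Divide $[x,x']$ into $\lfloor\cL^{3/4}\rfloor$ equal intervals. On one of them
the slope varies by $O(\cL^{1/4})$. Let $y$ be its midpoint and let
$\lambda\cL$ be the right derivative of $\phi$ at $y$. Then $\lambda\asymp1$ and
\begin{equation}\label{e:lin}
\phi(y+h)\le\phi(y)+\lambda\cL h+o(1)\qquad(|h|\le\cL^{-4/5}).
\end{equation}
Let $z_0$ maximize $|f|$ on $\Re z=-y$. Since $\phi(y)\ge\phi(x)$, we have
$|f(z_0)|\ge|f(-x+it)|$. The Gaussian factor then forces $|\Im z_0-t|\le T/2$.
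We also get
\begin{equation}\label{e:big}
|R(z_0)|^{2k}\gg\br{\Im z_0-t}\,|R(-x+it)|^{2k}\ge T .
\end{equation}
For $|\Re\xi|\le\cL^{-4/5}$ and $\xi\ll T^{0.9}$, the Gaussian factors at $z_0$
and $z_0+\xi$ have ratio $1+o(1)$. In this range \eqref{e:lin} gives
\begin{equation}\label{e:dom}
|R(z_0+\xi)|\le(1+o(1))\,|R(z_0)|\,e^{-\lambda\cL\Re\xi}(1+|\xi|)^{1/2k}.
\end{equation}
The entire function $e^{\lambda\xi}R(z_0+\xi/\cL)/R(z_0)$ equals $1$ at
$\xi=0$. By \eqref{e:dom} its modulus is at most $1+o(1)$ on each compact set.
Montel's theorem and the maximum principle now give
\begin{equation}\label{e:WV}
R(z_0+\xi/\cL)=(1+o(1))R(z_0)e^{-\lambda\xi},
\end{equation}
uniformly for $\xi$ in compact sets.

\emph{Step 3: the value of $\cM(z_0)$.} In \eqref{e:M} take $s=z_0$ and
$\Re s_b=1/\cL$ for $b\in N$.

In the region where $|\tau_b|>T^{0.9}$ for some $b$, insert the factor
$(\br{\tau_b}/T^{0.9})^{0.6}$ and use \eqref{e:crude}. Lemma \ref{l:forest}
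applies because $0.02+0.34+0.6<1$. So this region contributes
$O(T^{-0.53}\cL^{O(1)})$. By \eqref{e:big} this is $o(|R(z_0)|^k/T)$.

In the remaining region $|u_1|\asymp T$, and \eqref{e:dom} gives
\begin{equation}\label{e:near}
G\,\frac{\prod_jR(u_1+v_j)}{u_1}\ll\frac{|R(z_0)|^k}T
\Big(1+\sum_{b\in N}|\tau_b|^{1/2}\Big).
\end{equation}
Also $1/s_e\ll\cL/\br{\Im s_e}$ for $e\in\Gamma$, and
$\int_{-1}^1d\tau_b/|s_b|\ll\log\cL$. Lemma \ref{l:forest} therefore yields
\[
\cM_{\Gamma,A}(z_0)\ll\frac{|R(z_0)|^k}T\,\cL^{|\Gamma|}(\log\cL)^{2k},
\]
where $|\Gamma|$ is the number of edges.

The largest possible $\Gamma$ is the complete bipartite graph on the $2k-1$
inactive vertices, with $k(k-1)$ edges. For this graph replace each $s_b$ by
$s_b/\cL$. We use \eqref{e:WV} and dominated convergence, which is justified by
\eqref{e:near} and Lemma \ref{l:forest}. By (G2), Cauchy's estimates and
\eqref{e:Glow}, the factor $G$ may be replaced in the limit by
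$G(z_0,0,\dots,0)$. We find that
\[
\cM_{\Gamma,A}(z_0)=(V_\lambda+o(1))\,G(z_0,0,\dots,0)\,
\frac{R(z_0)^k}{z_0}\,\cL^{k(k-1)},
\]
where, with all lines at real part $1$,
\[
V_\lambda=\int\prod_{i\ge2,\,j}\frac1{u_i+v_j}
\prod_{i\ge2}\frac{e^{k\lambda u_i}du_i}{2\pi i\,u_i}
\prod_j\frac{e^{(k-1)\lambda v_j}dv_j}{2\pi i\,v_j}.
\]
By Laplace inversion, $V_\lambda$ is the volume of the set of nonnegative
$(k-1)\times k$ matrices with row sums at most $k\lambda$ and column sums at
most $(k-1)\lambda$. Hence $V_\lambda\gg1$. By symmetry, the $2k$ choices of
the active vertex contribute equally. All other graphs give terms of smaller
order. So
\begin{equation}\label{e:Mlow}
|\cM(z_0)|\gg|R(z_0)|^k/T .
\end{equation}

\emph{Step 4: conclusion.} By \eqref{e:big} and \eqref{e:Mlow}, every
$t\in[T,2T]$ satisfies
\[
|R(-x+it)|^{2k}\ll T+T^2\sum_{0\le n\le3T}\frac{K_n}{\br{n-t}} .
\]
Integration gives $\int_T^{2T}|R(-x+it)|^{2k}dt\ll T^2\log T$. Thus
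$m(x)\le2$, which contradicts $x>\delta_k$.
\end{proof}

\subsection{Completion of the proofs}

By \eqref{e:ML2} and \eqref{e:EM}, we have
$\theta_k\ge\min(\delta_k,\frac12)$. If $\delta_k<\frac12$, then $k\ge3$ by the
fourth moment of $\zeta$. In that case \eqref{e:EM} and Proposition
\ref{p:lower} give $\theta_k\le\delta_k$. This proves Theorem \ref{t:ms}.

If (i) of Theorem \ref{t:LH} holds, then $\theta_k\ge\delta$, and hence
$\delta_k\ge\delta$, for all $k\ge2$. By \eqref{e:omega},
$\omega(\delta)\le1/k$ for all such $k$. This is (ii). The converse was
obtained from \eqref{e:point}. \qed

\section{Generalizations beyond the square root}\label{s:gen}

We now use \eqref{e:QRH} to prove Theorem \ref{t:exact}. Littlewood's argument
\cite[\S14.2]{Ti}, applied to this zero-free half-plane, gives
$\zeta(\sigma+it)^{\pm1}\ll|t|^\eps$ for $\sigma\ge\frac78+\eps$ and
$|t|\ge1$. Thus $\omega(\frac18)=0$ and $m(\frac18)=1$. Theorem \ref{t:LH}
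then gives the first assertion of Theorem \ref{t:exact}.

By \eqref{e:G}, property \eqref{e:star} now holds with $\delta^*=\frac9{16}$.
So Propositions \ref{p:tame} and \ref{p:one} hold with this value.

Let $k\ge9$, so that $\delta_k\le\frac59<\frac9{16}$. By Theorem \ref{t:ms} we
may assume that $\delta_k\ge\frac12$. It suffices to prove \eqref{e:many} for
some $\delta>\delta_k$. Indeed, \eqref{e:EM} then holds for some
$\delta>\delta_k$, and \eqref{e:ML2} and Proposition \ref{p:lower} give
$\theta_k=\delta_k$.

Put $u_1$ on the line of real part $-x$ and a second active variable on the
line of real part $-y$, where
\[
x=\delta_k-\tfrac18+h,\qquad y=\tfrac18,
\]
and $h>0$ is small. Then $x<\frac12$ and $\delta_k<x+y<\frac9{16}$. By
convexity,
\[
m(x)\le1+\frac{x-1/8}{\delta_k-1/8}\le1+\frac{22}{31}+3h<\frac74 .
\]
If $A$ contains two rows, we take both variables from rows, and
\eqref{e:claim} gives the required bound. The case of two columns is
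symmetric.

There remains the case of one active row and one active column. Write
$u_1=-x+i\tau$ and $v_1=-y+i\tau'$. By \eqref{e:omega} there is $g<\frac18$
such that
\[
R(u_1+v_1)\ll\br\tau^g+\br{\tau'}^g .
\]
Put $q(\tau)=\br\tau^{-1+\eps}\prod_{j\ge2}|R(u_1+v_j)|$. Since $m(x)<\frac74$,
for $j\ge2$ and $T\ge1$ we have
\[
\Big(\frac1T\int_{-T}^T|R(u_1+v_j)|^{2k}d\tau\Big)^{1/2k}
\ll T^{3/8k}\br{\Im v_j}^{1/k}.
\]
There are only $k-1$ such factors in $q$. H\"older's inequality on dyadic
intervals therefore gives
\[
\|\br\tau^gq\|_{2}+\|q\|_{8/5}\ll\prod_{j\ge2}\br{\Im v_j}^{1/k}.
\]
Since $\omega(y)=0$, the remaining dependence of the integrand on $\tau'$ is
bounded by $q'(\tau')=\br{\tau'}^{-1+\eps}|W(\eta v_1)|$. This satisfies
\[
\|q'\|_1+\|\br{\tau'}^gq'\|_{8/7}\ll\eta^{-\eps}.
\]
Apply Plancherel's theorem in $\tau+\tau'$, followed by Young's inequalities
$L^2*L^1\subset L^2$ and $L^{8/5}*L^{8/7}\subset L^2$. Then integrate over the
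variables in $N$, using Minkowski's inequality and Lemma \ref{l:forest}. The
result is
\[
\|J_{\Gamma,A}\|_{L^2(\Lambda-1,\Lambda)}\ll e^{-(x+y-\eps)\Lambda}.
\]
Since $x+y>\delta_k$, this proves Theorem \ref{t:exact}. \qed

\begin{thebibliography}{99}

\bibitem{BT} V. V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for
toric varieties}, J. Algebraic Geom. \textbf{7} (1998), 15--53.

\bibitem{BBSSZ} A. Bondarenko, O. F. Brevig, E. Saksman, K. Seip and J. Zhao,
\emph{Pseudomoments of the Riemann zeta function}, arXiv:1701.06842.

\bibitem{BHS} A. Bondarenko, W. Heap and K. Seip, \emph{An inequality of
Hardy--Littlewood type for Dirichlet polynomials}, J. Number Theory
\textbf{150} (2015), 191--205.

\bibitem{Bo} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann
zeta function}, J. Amer. Math. Soc. \textbf{30} (2017), 205--224.

\bibitem{Br} R. de la Bret\`eche, \emph{Estimation de sommes multiples de
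fonctions arithm\'etiques}, Compositio Math. \textbf{128} (2001), 261--298.

\bibitem{BH} O. F. Brevig and W. Heap, \emph{High pseudomoments of the Riemann
zeta function}, arXiv:1805.03881.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and
N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math.
Soc. \textbf{91} (2005), 33--104.

\bibitem{CG} B. Conrey and A. Gamburd, \emph{Pseudomoments of the Riemann
zeta-function and pseudomagic squares}, J. Number Theory \textbf{117} (2006),
263--278.

\bibitem{FP} A. de Faveri and M. Pandey, \emph{The sixth moment of the Riemann
zeta function}, arXiv:2610.01035.

\bibitem{Ge} M. Gerspach, \emph{Low pseudomoments of the Riemann zeta function
and its powers}, arXiv:1909.10224.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{On Lindel\"of's hypothesis
concerning the Riemann zeta-function}, Proc. Roy. Soc. London A \textbf{103}
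(1923), 403--412.

\bibitem{HNR} A. J. Harper, A. Nikeghbali and M. Radziwi\l\l, \emph{A note on
Helson's conjecture on moments of random multiplicative functions}, in
Analytic Number Theory, Springer, 2015, 145--169.

\bibitem{Ha} W. K. Hayman, \emph{The local growth of power series: a survey of
the Wiman--Valiron method}, Canad. Math. Bull. \textbf{17} (1974), 317--358.

\bibitem{HB} D. R. Heath-Brown, \emph{The twelfth power moment of the
Riemann-function}, Quart. J. Math. Oxford \textbf{29} (1978), 443--462.

\bibitem{KS} J. P. Keating and N. C. Snaith, \emph{Random matrix theory and
$\zeta(1/2+it)$}, Comm. Math. Phys. \textbf{214} (2000), 57--89.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free
half-plane $\Re s>7/8$}, preprint, September 2026,
\texttt{github.com/openai/math}.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function},
2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

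\end{thebibliography}

\end{document}
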